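# One more powerset: a short proof that reals and floats agree on MSO properties in recurrent graph neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahvonen, Heiman, Kuusisto and Lutz proved that recurrent graph neural networks over the reals and over floating-point numbers express the same MSO-definable node properties. We give a direct proof from three elementary lemmas, with no tree automata, infinite trees or modal logic. One construction covers recurrent and constant-iteration networks, on finite graphs as well as on all graphs of finite out-degree. We also give short proofs of their two logical characterizations. No external theorem is assumed.

## 1. Results and previous proofs

Write GNN[ℝ] and GNN[F] for recurrent graph neural networks over reals and over floats. Definitions are in Section 2. Our main subject is the following theorem.

**Theorem 1** ([1, Theorem 4.3]). *Let P be an MSO-definable node property. Then P is expressible by a GNN[ℝ] if and only if it is expressible by a GNN[F]. The same holds for N-iteration networks, for each fixed N.*

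The other two main results of [1] are logical characterizations.

**Theorem 2** ([1, Theorems 3.2 and 3.4]).

*(a) GNN[F]s, R-simple GNN[F]s and the graded modal substitution calculus GMSC have the same expressive power.*

*(b) GNN[ℝ]s and the infinitary logic ω-GML have the same expressive power.*

Thus all five formalisms agree on MSO-definable properties, which includes [1, Theorem 4.1].

### Previous proofs

I know of two proofs of the recurrent case of Theorem 1.

The original proof [1] translates the network into ω-GML and unravels the graph into a possibly infinite tree. It then invokes the translation of MSO into parity tree automata [6, 12]. Accepting runs are characterized by "prefix decorations", which are expressed in GMSC. Finally the GMSC program is translated into a GNN[F].

Ahvonen, Heiman and Kuusisto [2] replace the parity automata by message-passing automata on possibly infinite trees, built by induction on the formula. Their proof uses nondeterminism, rejecting states, quasi-acyclicity, forgetfulness and two further acceptance conditions. It also passes through ω-GML.

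The constant-iteration case has a separate proof in [1], which uses the characterization of Barceló et al. [3]. The recent survey [9, Theorem 5] derives the corresponding bounded-depth statement from theorems of Otto [10] and of Elberfeld, Grohe and Tantau [5].

### What is new

The contribution is the proof of Theorem 1 in Section 3. We keep an idea of [1, 2]: a node should accept once every completion of what it has seen has the property, and it can track the possibilities by a powerset construction.

The change is that we complete a finite view by attaching *arbitrary graphs* in place of trees. The input graph is then one of the things that can be attached. No automaton ever has to evaluate the MSO formula on a tree. We only need to know how MSO behaves under disjoint union and under adding a root. This takes one powerset per quantifier, and one more powerset gives the floating-point network.

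This removes the automata theory, the intermediate logics and the separate constant-iteration argument. It also needs the hypothesis only on finite graphs, the stated setting of [1]. Section 4 explains why this matters.

The individual tools are classical. Lemma 2 is an instance of the composition method [4, 7, 11]. Attaching copies of a graph to a truncated unravelling is a device from finite model theory, used for example by Otto [10].

Section 5 proves Theorem 2 and is not used for Theorem 1. Its only new element is a translation into R-simple networks that avoids the formula-balancing normal form of [1].

## 2. Definitions

The definitions are those of [1]. Fix a finite set $\Pi$ of label symbols. A *label* is a subset of $\Pi$. A *graph* $G=(V,E,\lambda)$ is a finite directed graph, with loops allowed, in which each node $v$ has a label $\lambda(v)$. A *node property* is a class of pointed graphs $(G,v)$. It is *MSO-definable* if it is defined by a monadic second-order formula $\varphi(x)$ over $E$, equality and the unary predicates in $\Pi$.

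A *network* consists of a state set $Q$, a set $F\subseteq Q$ of accepting states, and maps

$$\pi:2^\Pi\to Q,\qquad \mathrm{AGG}:\{\text{finite multisets over }Q\}\to Q,\qquad \mathrm{COM}:Q\times Q\to Q.$$

A node $v$ with out-neighbours $u_1,\dots,u_d$ runs through the states

$$x_0(v)=\pi(\lambda(v)),\qquad x_{t+1}(v)=\mathrm{COM}\big(x_t(v),\mathrm{AGG}\{\!\{x_t(u_1),\dots,x_t(u_d)\}\!\}\big).$$

The network accepts $(G,v)$ if $x_t(v)\in F$ for some $t$. As an *$N$-iteration network*, it accepts if $x_N(v)\in F$. It *expresses* the class of pointed graphs that it accepts. It is *bounded* if, for some $k$, capping all multiplicities at $k$ never changes the value of AGG.

A *GNN[ℝ]* is a network with $Q=\mathbb R^\ell$ for some $\ell\ge1$. A *GNN[F]* is a bounded network with $Q=\mathbb F^\ell$ for some *floating-point system* $\mathbb F$. Such a system consists of the numbers $\pm0.d_1\dots d_p\times\beta^e$ with $|e|\le e_{\max}$, for chosen $p,\beta,e_{\max}$. Its arithmetic rounds to the nearest element, so overflow saturates.

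States can be renamed. Let $\iota:Q\to Q'$ be an injection with left inverse $\rho$. Apply $\rho$ to all input states of the maps and $\iota$ to all outputs, and accept on $\iota[F]$. The resulting network on $Q'$ has the runs $\iota(x_t(v))$. It is bounded if the original is, because a capped multiset determines its capped image under $\rho$. Floating-point systems can be arbitrarily large, so we obtain:

> **(R)** Up to renaming, every bounded network with finitely many states is a GNN[F]. Every network with countably many states, in particular every GNN[F], is a GNN[ℝ].

## 3. Proof of Theorem 1

### 3.1 Powersets

All monoids below are finite and commutative, and are written additively. A monoid $M$ has *threshold* $k\ge1$ if $(k+1)m=km$ for all $m\in M$. Its powerset $2^M$ is a monoid with zero $\{0\}$ and addition

$$S+S'=\{s+s':s\in S,\ s'\in S'\}.$$

**Lemma 1.** *If $M$ has threshold $k$, then $2^M$ has threshold $K=k|M|$.*

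*Proof.* Let $S\subseteq M$. In a sum of $K$ elements of $S$, some element occurs at least $k$ times, so adding a copy of it preserves the sum. In a sum of $K+1$ elements of $S$, some element occurs at least $k+1$ times, so deleting a copy preserves the sum. Hence $KS=(K+1)S$. ∎

### 3.2 Summaries

A *rooted graph* is a possibly empty graph with a distinguished set of nodes, called roots. Pointed graphs are those with exactly one root. We use two operations.

- $A+B$ is the disjoint union, keeping all roots.
- For a label $a$, the graph $a\cdot A$ is $A$ together with a new node, labelled $a$, that has an edge to each root of $A$. The new node is the only root.

A *summary* is an isomorphism-invariant map $h$ from rooted graphs to a monoid $M$ with a threshold, together with a map $f_a:M\to M$ for each label $a$, such that

$$h(\emptyset)=0,\qquad h(A+B)=h(A)+h(B),\qquad h(a\cdot A)=f_a(h(A)).\tag{1}$$

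**Lemma 2.** *For every MSO-definable node property $P$, there are a summary $h$ and a set $T\subseteq M$ such that a pointed graph $A$ lies in $P$ if and only if $h(A)\in T$.*

*Proof.* We use the usual form of MSO that has only set variables. Its atoms are $X\subseteq Y$ and $E(X,Y)$, the latter meaning that some edge goes from $X$ to $Y$. Here $X$ and $Y$ are set variables, label symbols, or a symbol $R$ for the set of roots. Emptiness, and hence being a singleton, is definable from $\subseteq$. Replacing first-order variables by singletons and the free variable by $R$ therefore turns the definition of $P$ into a sentence of this form.

We show by induction on $q$, for all $\Pi$ at once, that there is a summary $h$ such that $h(A)$ determines which sentences of quantifier depth at most $q$ hold in $A$. The lemma then follows with $T=\{h(A):A\in P\}$.

*Depth 0.* The *kind* of a node is the pair consisting of its label and a bit saying whether it is a root. Let $h(A)$ consist of the kinds of the nodes of $A$ and the ordered pairs of kinds joined by an edge. This determines every atomic sentence.

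Let $M$ be the monoid of all sets of kinds and pairs of kinds, under union. It has threshold 1. To obtain $f_a(m)$, change all root bits in $m$ to 0, add the kind $(a,1)$, and add the pair $((a,1),(b,0))$ for every kind $(b,1)\in m$. Then (1) holds.

*Depth $q+1$.* Take a new label symbol $X$. Let $h'$, with monoid $M'$ and maps $f'_b$, be the summary for depth $q$ over $\Pi\cup\{X\}$. Write $(A,U)$ for $A$ with $X$ interpreted as $U$, and put

$$h(A)=\{h'(A,U):U\text{ is a set of nodes of }A\}\in 2^{M'}.$$

By Lemma 1, $2^{M'}$ has a threshold, and $h(\emptyset)=\{0\}$. A set of nodes of $A+B$ is chosen independently in $A$ and in $B$, so $h(A+B)=h(A)+h(B)$. A set of nodes of $a\cdot A$ either omits or contains the new root. So (1) holds with

$$f_a(S)=f'_a[S]\cup f'_{a\cup\{X\}}[S],$$

where square brackets denote images.

Finally, $h(A)$ determines every sentence $\exists X\,\psi$ with $\psi$ of depth at most $q$. Every sentence of depth at most $q+1$ is equivalent to a Boolean combination of these. ∎

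### 3.3 Completions

Let $v$ be a node of a graph $G$, with label $a$ and out-neighbours $u_1,\dots,u_d$. Define classes of pointed graphs by

$$\begin{aligned}
\mathcal C_0(v)&=\{\text{all pointed graphs whose root has label }a\},\\
\mathcal C_{n+1}(v)&=\{\,a\cdot(A_1+\dots+A_d):A_i\in\mathcal C_n(u_i)\text{ for each }i\,\}.
\end{aligned}$$

For $d=0$ the sum is the empty graph. A member of $\mathcal C_n(v)$ is thus the depth-$n$ unravelling of $v$ with arbitrary graphs attached at depth $n$. For a pointed graph $A$, write $x_t(A)$ for the state of its root in round $t$.

**Lemma 3.** *For every network, every $(G,v)$ and every $n$:*

*(i) every $A\in\mathcal C_n(v)$ satisfies $x_t(A)=x_t(v)$ for all $t\le n$;*

*(ii) some $A\in\mathcal C_n(v)$ satisfies $x_t(A)=x_t(v)$ for all $t$.*

*Proof.* We use induction on $n$. For $n=0$, part (i) holds because the label determines $x_0$. For part (ii), take $A=(G,v)$.

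Now let $A=a\cdot(A_1+\dots+A_d)$. No edge leaves $A_i$, so its nodes run in $A$ exactly as they do in $A_i$. Hence $x_0(A)=x_0(v)$ and

$$x_{t+1}(A)=\mathrm{COM}\big(x_t(A),\mathrm{AGG}\{\!\{x_t(A_1),\dots,x_t(A_d)\}\!\}\big).$$

This is the recursion for $v$, with $A_i$ in place of $u_i$. If each $A_i$ agrees with $u_i$ through round $n$, then $A$ agrees with $v$ through round $n+1$, which gives (i). If each $A_i$ is chosen to agree with $u_i$ in all rounds, then $A$ agrees with $v$ in all rounds, which gives (ii). ∎

### 3.4 The finite network

*Proof of Theorem 1.* The direction from floats to reals is (R).

Conversely, suppose that a GNN[ℝ] expresses $P$. Then

$$(G,v)\in P\iff \mathcal C_n(v)\subseteq P\ \text{ for some }n.\tag{2}$$

Indeed, if $v$ accepts in round $n$, then so does every member of $\mathcal C_n(v)$, by Lemma 3(i). If every member of $\mathcal C_n(v)$ is accepted, then so is $(G,v)$, by Lemma 3(ii).

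Take $h,M,f_a,T$ from Lemma 2 and put $S_n(v)=h[\mathcal C_n(v)]\subseteq M$. Then $\mathcal C_n(v)\subseteq P$ if and only if $S_n(v)\subseteq T$. The set $S_0(v)$ depends only on the label $a$ of $v$; call it $I_a$. By (1),

$$S_{n+1}(v)=f_a\big[S_n(u_1)+\dots+S_n(u_d)\big].$$

So $(\lambda(v),S_n(v))$ is the state of $v$ in round $n$ of the following network on the finite set $2^\Pi\times2^M$:

$$\begin{aligned}
\pi(a)&=(a,I_a),\\
\mathrm{AGG}\{\!\{(a_1,S_1),\dots,(a_d,S_d)\}\!\}&=(\emptyset,\ S_1+\dots+S_d),\\
\mathrm{COM}\big((a,S),(b,S')\big)&=(a,f_a[S']),\\
F&=\{(a,S):S\subseteq T\}.
\end{aligned}$$

This network is bounded by Lemma 1, so it is a GNN[F] by (R). It expresses $P$ by (2).

If instead an $N$-iteration GNN[ℝ] expresses $P$, the argument for (2) shows that $(G,v)\in P$ if and only if $\mathcal C_N(v)\subseteq P$. The same finite network, run for $N$ iterations, then expresses $P$. ∎

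## 4. Two remarks

**Finite and infinite graphs.** The earlier proofs evaluate the MSO formula on possibly infinite trees. In particular, the proof of [1, Theorem 4.6] uses that the formula has the same truth value on a graph and on its full unravelling. This is justified if the formula and the network agree on all graphs of finite out-degree. It does not follow from their agreement on finite graphs.

For example, let $\varphi(x)$ say that no directed cycle is reachable from $x$. On finite graphs, $\varphi$ is expressed by the network in which a node accepts once all its out-neighbours have accepted. Yet $\varphi$ is false on a loop and true on its unravelling.

Section 3 avoids this issue because both operations preserve finiteness. They also preserve finite out-degree, and the proofs use no other finiteness of graphs. So all our proofs hold verbatim if "graph" means a possibly infinite graph of finite out-degree.

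**Termination.** We have $\mathcal C_1(v)\subseteq\mathcal C_0(v)$, so by induction the sets $S_n(v)$ decrease with $n$. The network of Section 3.4 therefore never leaves $F$ after entering it. On a finite graph it reaches a global fixed point within $|M|\,|V|$ rounds, and that fixed point gives the correct answer at every node.

## 5. The logical characterizations

### 5.1 Remaining definitions

Formulas of *graded modal logic* GML are built from $\top$ and the symbols in $\Pi$ using $\neg$, $\wedge$ and $\Diamond_{\ge k}$. The formula $\Diamond_{\ge k}\alpha$ says that at least $k$ out-neighbours satisfy $\alpha$. Write $\Diamond_{=k}\alpha$ for $\Diamond_{\ge k}\alpha\wedge\neg\Diamond_{\ge k+1}\alpha$. Write $\chi_a$ for the conjunction of literals saying that the label is $a$. An *ω-GML formula* is an at most countable disjunction of GML formulas.

A *GMSC program* has finitely many variables $X_i$, some of which are *appointed*. Each $X_i$ has an initial body $\varphi_i$, which is a GML formula, and an iteration body $\psi_i$, which may also use the variables as atoms. Put $X_i^0=\varphi_i$, and obtain $X_i^{n+1}$ from $\psi_i$ by replacing each $X_j$ with $X_j^n$. The program accepts $(G,v)$ if $X_i^n$ holds at $v$ for some $n$ and some appointed $X_i$.

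A GNN[F] is *R-simple* if AGG is the coordinatewise floating-point sum, taken in increasing order, and

$$\mathrm{COM}(z,y)=\sigma(zW+yW'+b).$$

Here $W,W'$ are matrices, $b$ is a vector, and $\sigma(s)=\min(1,\max(0,s))$ acts coordinatewise. This aggregation is bounded: repeatedly adding a fixed float moves a partial sum monotonically within $\mathbb F$, so the sum stops changing after at most $|\mathbb F|$ additions.

### 5.2 Proof of Theorem 2(a)

**From GNN[F] to GMSC.** This is the translation of [8, 1]. Let the network have state set $Q$ and bound $k$. Take a variable $X_q$ for each $q\in Q$, appointed if $q\in F$. For a multiset $m:Q\to\{0,\dots,k\}$, put

$$\theta_m=\bigwedge_{m(q)<k}\Diamond_{=m(q)}X_q\ \wedge\bigwedge_{m(q)=k}\Diamond_{\ge k}X_q.$$

Give $X_q$ the bodies

$$\varphi_q=\bigvee_{\pi(a)=q}\chi_a,\qquad \psi_q=\bigvee_{\mathrm{COM}(r,\mathrm{AGG}(m))=q}(X_r\wedge\theta_m).$$

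By induction on $n$, the formula $X_q^n$ holds at $v$ exactly when $x_n(v)=q$. In the inductive step, $\theta_m$ holds exactly when $m$ is the capped multiset of the out-neighbours' states.

**From GMSC to R-simple GNN[F].** Replace each $\Diamond_{\ge0}\alpha$ by $\top$. Let $\Phi$ consist of the *atoms* ($\top$, the label symbols and the variables) and all subformulas of bodies. Let $D\ge1$ bound the nesting depth of operators in $\Phi$.

Give each node a vector $z\in\{0,1\}^\Phi$, and let $y$ be the sum of its out-neighbours' vectors. We define three layers of the form $z'=\sigma(zW+yW')$, with no bias. The evaluation layer $L$, adapted from [3], copies the atoms and sets

$$z'_{\neg\alpha}=\sigma(z_\top-z_\alpha),\qquad z'_{\alpha\wedge\gamma}=\sigma(z_\alpha+z_\gamma-z_\top),\qquad z'_{\Diamond_{\ge k}\alpha}=\sigma\big(y_\alpha-(k-1)z_\top\big).$$

The layer $I$ sets $z'_{X_i}=z_{\varphi_i}$ for all $i$, and the layer $U$ sets $z'_{X_i}=z_{\psi_i}$ for all $i$. Both copy the other coordinates.

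Start with $z_\top=1$, the label coordinates set according to the node's label, and all other coordinates 0. Apply, from left to right, the layers

$$L^D\,I\ \ L^D\,U\ \ L^D\,U\ \cdots.\tag{3}$$

The layer $L$ leaves the atoms unchanged. By induction on depth, after $L^D$ each coordinate holds the truth value of its formula under the current values of the atoms. So coordinate $X_i$ takes in turn the value 0 and the truth values of $X_i^0,X_i^1,\dots$.

To obtain one recurrent layer, number the first $2D+2$ layers of (3) as $0,\dots,2D+1$. Put $s(j)=j+1$ for $j\le2D$, and $s(2D+1)=D+1$. Use $2D+2$ blocks of coordinates, each indexed by $\Phi$. Place the matrices of layer $j$ in block position $(j,s(j))$ of $W$ and $W'$, put zeros elsewhere, and let $b=0$. Start with the initial vector in block 0 and zeros in the other blocks.

A block that is zero at every node contributes nothing to the next round. Hence in round $t$, block $s^t(0)$ holds the result of the first $t$ layers of (3), and all other blocks are zero. Accept when the coordinate of an appointed variable is 1 in some block. With exact arithmetic, this network is equivalent to the program.

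Now take $\beta=2$ and $e_{\max}=p$, where $K=2^p-1$ is at least 2 and at least every $k$ in the program. This system contains all integers in $[-K,K]$, and its largest element is $K$. A floating-point sum of bits with $j$ ones is therefore $\min(j,K)$. Using this in place of $j$ does not change $\sigma(j-(k-1))$. All weights, products and other partial sums are integers in $[-K,K]$, so they are exact. The run in floats is thus the run just described.

Every R-simple GNN[F] is a GNN[F], which closes the cycle. ∎

### 5.3 Proof of Theorem 2(b)

This is the argument of [1], phrased with colour refinement. Put

$$c_0(v)=\lambda(v),\qquad c_{n+1}(v)=\big(c_n(v),\{\!\{c_n(u):(v,u)\in E\}\!\}\big).$$

There are countably many such *colours*, and colours of different rounds are distinct. By induction on $n$, the colour $c_n(v)$ determines $x_n(v)$ in every network. It also determines the truth at $v$ of every GML formula of modal depth at most $n$. Hence every property expressed by a GNN[ℝ] or an ω-GML formula has the form

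$$P_Z=\{(G,v):c_n(v)\in Z\text{ for some }n\}$$

for a set $Z$ of colours. It remains to express each $P_Z$ in both formalisms.

Each colour $c$ is defined by a GML formula $\chi_c$. For labels we have $\chi_a$, and we put

$$\chi_{(c,m)}=\chi_c\wedge\Diamond_{=|m|}\top\wedge\bigwedge_{m(c')>0}\Diamond_{=m(c')}\chi_{c'}.$$

Thus $\bigvee_{c\in Z}\chi_c$ defines $P_Z$.

For the network, take as states all colours and all finite multisets of colours. Put $\pi(a)=a$, $\mathrm{AGG}(m)=m$, $\mathrm{COM}(c,m)=(c,m)$ and $F=Z$, with arbitrary values on arguments that never occur in a run. Then $x_n(v)=c_n(v)$, so the network expresses $P_Z$. It has countably many states, so it is a GNN[ℝ] by (R). ∎
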